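# The bowl soliton attracts rough paraboloids: sharp stability and the asymptotic phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clutterbuck, Schnürer and Schulze proved that the bowl soliton is stable under perturbations that tend to zero at infinity. We prove convergence to the bowl, modulo translations, for every continuous perturbation whose oscillation on unit balls is $o(|x|)$. This cannot be relaxed to $O(|x|)$. The result also holds for perturbations of any elliptic paraboloid. For uniformly continuous sublinear perturbations we determine the solution up to a uniform error $o(1)$. In that class the flow converges to a fixed translating bowl if and only if the spherical means of the perturbation converge.

## 1. Introduction

Let $n\ge2$ and $m=n-1$. A *solution* is a function $u\in C^\infty(\mathbb R^n\times(0,\infty))\cap C^0(\mathbb R^n\times[0,\infty))$ satisfying the graphical mean curvature flow equation
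$$N[u]:=u_t-\Delta u+\frac{D^2u(Du,Du)}{1+|Du|^2}=0 .$$
A solution exists for every continuous initial value $u_0$ [EH, Cl]. Our results apply to every solution. Let $U$ be the bowl soliton of speed one with $U(0)=0$ [AW, CSS]. The bowl of speed $a$ is $U_a(x)=U(ax)/a$.

### Previous results

* Clutterbuck, Schnürer and Schulze [CSS] proved that if $u_0-U\to0$ at infinity, then $u-U-t\to0$ uniformly.
* Park [P, Theorem 1.9 and Corollary 1.12] treats bounded $u_0-U$, assuming that the initial graph is mean convex or has entropy less than twice that of the bowl. He obtains subsequential convergence of $u-t$ to translates of $U$. His proof uses the Bamler–Lai classification [BL]. It also covers the other noncollapsed translators, which we do not consider.
* Isenberg, Wu and Zhang [IWZ] construct convex, rotationally symmetric entire solutions of prescribed growth whose rescaled tips converge to the bowl.

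To my knowledge, the first two are the strongest existing stability theorems for the bowl.

### New results

Call $q$ *admissible* if it is smooth and positive on $\mathbb R^n\setminus\{0\}$, homogeneous of degree two, and the mean curvature flow of $\{q=1\}\subset\mathbb R^n$ is smooth until it shrinks to a round point $p$ at a time $T_q$. The last condition always holds when $n=2$ [GH, Gr], and it holds in all dimensions when $\{q\le1\}$ is convex [H1]. For $q=|x|^2/2m$ we have $T_q=1$.

**Theorem A.** *Let $q$ be admissible, let $a=1/T_q$, and let $u_0$ be continuous with*
$$\operatorname*{osc}_{B_1(x)}(u_0-q)=o(|x|)\qquad(|x|\to\infty).\tag{H}$$
*Let $h(t)=\min u(\cdot,t)$, and let $x(t)$ be any minimum point. Then, as $t\to\infty$,*
$$u(x(t)+x,\,t+\tau)-h(t)\longrightarrow U_a(x)+a\tau\quad\text{in }C^\infty_{\rm loc}(\mathbb R^n\times\mathbb R),\tag{1.1}$$
*and $x(t)=\sqrt{at}\,p+o(\sqrt t)$. If $u_0-U=o(|x|)$, then $x(t)\to0$.*

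For $q=|x|^2/2m$, condition (H) is equivalent to $\operatorname{osc}_{B_1(x)}(u_0-U)=o(|x|)$. So the perturbation of the bowl may be any sum of

* a continuous function of size $o(|x|)$,
* a uniformly continuous function, and
* a function with gradient $o(|x|)$, such as $|x|^{2-\epsilon}g(x/|x|)$ with $g$ smooth and $0<\epsilon<1$.

No curvature or entropy condition is imposed. The theorem also covers data that are not asymptotic to any bowl. For example, when $n=2$ the graph of $b_1x_1^2+b_2x_2^2$, with $b_i>0$, converges to the bowl of speed $2\sqrt{b_1b_2}$.

The second theorem identifies the phase. Let $\Delta_S$ be the Laplacian of $S^{n-1}$ and let $Y$ be a standard normal random variable. Put $R=\sqrt{|x|^2+2mt}$ and $\beta=\frac1m\log(R/|x|)$, and define
$$\mathcal Pw(x,t)=\mathbb E\Big[e^{\beta\Delta_S}\Big(\vartheta\mapsto w\big((R+m\sqrt{2t}\,Y/R)\,\vartheta\big)\Big)\Big]\Big(\frac x{|x|}\Big).$$
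At $x=0$, the operator $e^{\beta\Delta_S}$ means the average over the sphere.

**Theorem B.** *If $w_0=u_0-U$ is uniformly continuous and $w_0=o(|x|)$, then*
$$\sup_{x\in\mathbb R^n}\big|u(x,t)-U(x)-t-\mathcal Pw_0(x,t)\big|\to0\qquad(t\to\infty).$$

If $w_0\to0$ at infinity, then $\mathcal Pw_0\to0$ uniformly. Thus Theorem B contains the main theorem of [CSS].

**Corollary C.** *In the setting of Theorem B, let $\bar w(r)$ be the mean of $w_0$ over $\{|x|=|r|\}$. Then $u(\cdot,t)-t\to U+c$ locally uniformly, equivalently locally smoothly, if and only if $\bar w(r)\to c$ as $r\to\infty$.*

For instance, a continuous lattice-periodic perturbation converges locally to its mean. On the other hand, $w_0=\sin|x|$ gives
$$u(0,t)=t+e^{-m/2}\sin\sqrt{2mt}+o(1).$$
A small multiple of this perturbation, smoothed near the origin, gives a mean convex graph. So passing to subsequences in Park's theorem is necessary. The hypothesis $w_0=o(|x|)$ in Theorem B and Corollary C cannot be relaxed to $O(|x|)$, as horizontal translates of $U$ show. Condition (H) is sharp in the same sense.

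**Proposition D.** *For every sufficiently small $\delta>0$, the solution with $u_0=U+\delta|x|\sin|x|$ does not satisfy (1.1) for any $a$.*

### Method

For each large height we build an approximate translator from the flow of one level set of the smoothed initial data. The link between translators and level set flow is familiar from [XW]. We then pass from scale $\sqrt t$ to scale one by an improvement of flatness in the manner of Savin [Sa]. The linear analysis on the shrinking cylinder is close to the neck improvement of Brendle and Choi [BC]. We use no classification of ancient flows. Corollary C is an analogue of the averaging criterion of Nara and Taniguchi [NT] for lines in the plane.

## 2. Tools

We use the following known facts.

**(T1) Interior estimates** [EH, CM]. Locally uniform convergence of solutions implies locally smooth convergence.

**(T2) Comparison** [BBBL]; see [CSS, Theorem A.1]. Two solutions of polynomial growth remain ordered if they are ordered initially and one initial value is locally Lipschitz with gradient $O(1+|x|)$.

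Comparison with shrinking spheres gives, for $\rho=\sqrt{2nt}$,
$$\inf_{B_\rho(x)}u_0-\rho\le u(x,t)\le\sup_{B_\rho(x)}u_0+\rho .$$
All our initial data satisfy $u_0=q+o(|x|^2)$. Hence
$$u(x,t)=q(x)+o(|x|^2)\quad\text{as }|x|\to\infty,\text{ locally uniformly in }t.\tag{2.1}$$
In particular (T2) applies. The function $h(t)$ is nondecreasing by the maximum principle, and $h(t)\to\infty$ by comparison with a slow bowl.

**(T3) Small solutions** [YW, Theorem 1.1]. Let $F(M,P,X,\tau)$ be affine and degenerate elliptic in the matrix $M$, with $F(0,0,X,\tau)=0$. Suppose that $F$ is uniformly elliptic and bounded in $C^1$ for $(M,P)$ in a fixed neighbourhood of $0$. Then for every $\delta>0$ there is $\eta>0$, depending only on $\delta$ and these data, with the following property. Every solution of $W_\tau=F(D^2W,DW,X,\tau)$ with $|W|\le\eta$ on the unit parabolic cylinder satisfies $|DW|\le\delta$ on the cylinder of radius $1/2$.

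**The bowl.** Write $U=f(r^2/2m)$ with $r=|x|$. The function $f$ is smooth on $[0,\infty)$. By the translator equation, $\kappa:=1-f'=U''/(1+U'^2)$ satisfies
$$\kappa'(z)=-\kappa(1-\kappa)^2+\frac{1-n\kappa}{2z},\qquad\kappa(0)=\frac1n.$$
Hence $0<\kappa\le1/n$. By [CSS, Lemma 2.1], $U'=r/m-1/r+O(r^{-2})$, so $\kappa\sim1/(2z)$. Thus $DU-x/m$ is bounded, and $U''$ lies between two positive constants.

Differentiating the equation for $\kappa$ gives, by induction on $l$,
$$(\kappa^{(l)})'=-(1+o(1))\kappa^{(l)}+O(z^{-1-l}),$$
and so $\kappa^{(l)}=O(z^{-1-l})$. For $f_a(z)=f(a^2z)/a$ and $a\in[\frac12,2]$ we obtain
$$\tfrac a2\le f_a'\le a,\qquad|\partial_z^l(f_a'-a)|\le\frac{C_l}{(1+z)^{1+l}},\qquad|f_a-az|+|\partial_af_a-z|\le C\log(2+z).\tag{2.2}$$

## 3. Approximate translators and barriers

For a function $v$, write $v_{\nu\nu}=D^2v(Dv,Dv)/|Dv|^2$ and $\Delta_1v=\Delta v-v_{\nu\nu}$. Then
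$$N[v]=v_t-\Delta_1v-\frac{v_{\nu\nu}}{1+|Dv|^2}.$$

A *profile* is a continuous function $Z\ge0$ on $\mathbb R^n\times[0,\infty)$ with the following properties for $t>0$.

* Its zero set is a smooth curve $x=x_*(t)$, called the *axis*.
* Off the axis, $Z$ is smooth, $DZ\ne0$, and $Z_t+1=\Delta_1Z$.
* On approaching a point of the axis, $Z/Z^\circ\to1$, where $Z^\circ=|x-x_*(t)|^2/2m$.

The basic example is $Z=|x|^2/2m$. A profile is *$\varepsilon$-round* on a set if, at all points of that set off the axis,
$$|\partial_t^iD^l(Z-Z^\circ)|\le\varepsilon Z^{1-i-l/2}\quad(i+l\le4),\qquad|x_*^{(i)}(t)|\le\varepsilon Z^{1/2-i}\quad(1\le i\le4).$$

Fix a profile and a height $h$. The *model* with parameters $(a,\xi,T)$ is
$$B=h+s,\qquad s=z+a(t-T),\qquad z=f_a(Z(x-\xi,t)).$$
Roundness for a model always refers to the point $(x-\xi,t)$. The equation for $Z$ gives
$$N[B]=a-f_a'-\frac{f_a'Z_{\nu\nu}+f_a''|DZ|^2}{1+f_a'^2|DZ|^2}.\tag{3.1}$$
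This expression vanishes if $Z_{\nu\nu}$ and $|DZ|^2$ are replaced by $1/m$ and $2Z/m$, because $U_a+at$ is a solution. Therefore, at $\varepsilon$-round points with $\varepsilon$ small,
$$|N[B]|\le\frac{C\varepsilon}{1+z},\qquad\text{and}\qquad Z^{3/2}|DN[B]|+Z^2|\partial_tN[B]|\le C\varepsilon\ \text{ if }Z\ge1.\tag{3.2}$$

Let $g=g(z,t)$ and suppose $k=1+g_z>0$. Since $D(B+g)=kDB$, a direct computation gives
$$N[B+g]=kN[B]+\mathcal Lg,\qquad\mathcal Lg=g_t-(a-\gamma)g_z-\alpha g_{zz},\tag{3.3}$$
where
$$\alpha=\frac{|DB|^2}{1+k^2|DB|^2},\qquad\gamma=\frac{k(k+1)B_{\nu\nu}|DB|^2}{(1+|DB|^2)(1+k^2|DB|^2)}.$$
We regard $\mathcal L$ as a linear operator with these coefficients.

At an axis point $(x_0,t_0)$ we have $Z=|x-x_0|^2/2m+o(|x-x_0|^2+|t-t_0|)$. This second order expansion suffices for first-contact arguments. Formula (3.3) holds there with $N[B]=\alpha=\gamma=0$.

There is $c_0=c_0(n)>0$ such that, at $\varepsilon$-round points with $\varepsilon,|a-1|,|g_z|\le c_0$,
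$$0\le\alpha\le2,\qquad|\gamma|\le\frac C{1+z},\qquad a-\gamma\ge2c_0.\tag{3.4}$$
The first two bounds are immediate. The third follows from the second when $z$ is large. For bounded $z$ it follows by continuity, since $\gamma=2\kappa U'^2/(1+U'^2)<1$ when $\varepsilon=0$ and $a=k=1$.

Put $L=4/c_0$. For $t\ge t_0$ define
$$\Psi=\log\big(L+z+a(t-t_0)\big)-\log(L+z).$$
Then $0\le\Psi\le\log(2+t-t_0)$, $-1/L\le\Psi_z\le0$ and $\Psi_{zz}\le2|\Psi_z|/L$. Whenever (3.4) holds,
$$\mathcal L\Psi\ge\frac a{L+z+a(t-t_0)}+c_0|\Psi_z|\ge\frac{c_0}{L+z}.\tag{3.5}$$
Also, for any function $G$ of one variable,
$$\mathcal L\,G(s)=\gamma G'(s)-\alpha G''(s).\tag{3.6}$$

**Lemma 1.** *Let $B$ be a model with $|a-1|\le c_0$ that is $\varepsilon$-round on the compact set $\mathcal D=\{|s|\le S,\ t\ge t_0\}$, where $t_0>0$. Suppose that $|G'|\le G_1$ and $|G''|\le G_2$ on $[-S,S]$, and that $G_1+\varepsilon$ is sufficiently small, depending on $n$. If $|u-B|\le G(s)$ on $\partial\mathcal D$, then on $\mathcal D$*
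$$|u-B|\le G(s)+2G_2(t-t_0)+C(G_1+\varepsilon)\log(2+t-t_0).$$

*Proof.* For $\delta>0$ let
$$g=G(s)+2G_2(t-t_0)+K(G_1+\varepsilon)\Psi+\delta(1+t-t_0).$$
Choose $K=K(n)$ large. For $G_1+\varepsilon$ small we have $|g_z|\le c_0$, and (3.2)–(3.6) give $N[B+g]>0>N[B-g]$. So $u$ has no first contact with $B\pm g$. Let $\delta\to0$. ∎

## 4. Improvement of flatness

**Lemma 2.** *Suppose $|v|\le1$ and*
$$v_\tau=v_{\sigma\sigma}+\frac{\Delta_Sv}{2m|\tau|}\tag{4.1}$$
*for $(\sigma,\vartheta,\tau)\in(-1,1)\times S^{n-1}\times(-1,0)$. There are $d_0,d_1\in\mathbb R$ and $b\in\mathbb R^n$, bounded by $C(n)$, such that for $|\sigma|\le\frac12$ and $-\frac12\le\tau<0$,*
$$\big|v-d_0-d_1\sigma-\sqrt{2m|\tau|}\;b\cdot\vartheta\big|\le C(\sigma^2+|\tau|).$$

*Proof.* We first note that if $0\le H\le\tau^{-2}$ and $H_\tau\le H_{\sigma\sigma}$, then $H\le C$ for $|\sigma|\le\frac34$, $\tau\ge-\frac34$. To see this, multiply $H$ by a cutoff equal to one for $|\sigma|\le\frac78$, $\tau\ge-\frac78$. Apply Duhamel's formula and integrate by parts. On the support of the derivatives of the cutoff, the heat kernel and its spatial derivative are $O((\tau-\tau')^2)=O(\tau'^2)$, where $\tau'<\tau$ is the integration variable. So the integral is bounded.

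Now decompose
$$v=v_0(\sigma,\tau)+\sqrt{2m|\tau|}\;v_1(\sigma,\tau)\cdot\vartheta+v_2,$$
where $v_2$ contains the spherical harmonics of degree at least two. Both $v_0$ and $v_1$ solve the heat equation. We have $|v_0|\le1$, and the observation above bounds $|v_1|^2$. By interior estimates, both have bounded derivatives up to $\tau=0$ for $|\sigma|\le\frac12$. Take $d_0=v_0(0,0)$, $d_1=\partial_\sigma v_0(0,0)$ and $b=v_1(0,0)$.

The eigenvalues of $-\Delta_S$ occurring in $v_2$ are at least $2n>2m$. Hence $\tau^{-2}\int v_2^2\,d\vartheta$ is a subsolution of the heat equation, and so it is bounded. Interior estimates for (4.1), with $\sigma$ rescaled by $\sqrt{|\tau|}$ and time by $|\tau|$, give $|v_2|\le C|\tau|$. Taylor's theorem finishes the proof. ∎

For a model $B$, put
$$\Omega_\mu(B)=\{|s|\le\mu,\ t\ge T-\mu^2\}.$$
This compact set includes the tip of $B$ as it passes through height $h$.

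**Lemma 3.** *There are $\theta\in(0,\frac18)$, $\eta_*>0$ and $C_*$, depending only on $n$, with the following property. Let $B$ be a model with $T>4\mu^2$ whose profile is $\varepsilon$-round on $\{Z\le4\mu^2,\ |t-T|\le4\mu^2\}$. Suppose that $\eta>0$ and*
$$\varepsilon,\ \eta,\ \mu^{-1},\ |a-1|\le\eta_*,\qquad\eta\ge\varepsilon\mu^{-1/2},\qquad|u-B|\le\eta\mu\ \text{ on }\Omega_\mu(B).$$
*Then there is a model $B'$, with the same $Z$ and $h$, such that*
$$|a'-a|+|\xi'-\xi|+\mu^{-1}|T'-T|\le C_*\eta,\qquad|B'-B|\le C_*\eta\mu\ \text{ on }\Omega_\mu(B),$$
*and $|u-B'|\le\frac12\eta\,\theta\mu$ on $\Omega_{\theta\mu}(B')$.*

*Proof.* Consider any sequence of such data with $\varepsilon,\eta,\mu^{-1},|a-1|\to0$. It suffices to prove the conclusion along a subsequence, with $\theta$ and $C_*$ depending only on $n$.

*Step 1: the equation on the neck.* Put
$$y=\frac{x-\xi-x_*(T)}\mu,\qquad\tau=\frac{t-T}{\mu^2},\qquad\varphi(y,\tau)=\frac s{\mu^2}.$$
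By roundness and (2.2), $\varphi\to|y|^2/2m+\tau$ in $C^4$ near compact subsets of $\{|y|^2=-2m\tau,\ -1\le\tau<0\}$. So $\sigma=\mu\varphi$, $\vartheta=y/|y|$ and $\tau$ are coordinates on the part of $\Omega_\mu(B)$ where $\tau$ is negative and bounded away from zero. Write
$$u-B=\mu W(\sigma,\vartheta,\tau),\qquad|W|\le\eta.$$

Let $\vartheta^i$ be local coordinates on the sphere. In this step $D$ denotes differentiation in $y$, and $\partial W=(W_\sigma,W_i)$. Set
$$k=1+W_\sigma,\qquad\mathbf e=W_iD\vartheta^i,\qquad P=kD\varphi+\mathbf e/\mu,\qquad A_P=I-\frac{P\otimes P}{\mu^{-2}+|P|^2}.$$
The function $\hat u=\varphi+W/\mu$ has gradient $P$ and satisfies $\hat u_\tau=A_P:D^2\hat u$. By the chain rule,
$$\begin{aligned}W_\tau={}&\mu^2A_P(D\varphi,D\varphi)W_{\sigma\sigma}+2\mu A_P(D\varphi,D\vartheta^i)W_{\sigma i}+A_P(D\vartheta^i,D\vartheta^j)W_{ij}\\&+W_i\,A_P:D^2\vartheta^i+\mu k\,(A_P-A_{D\varphi}):D^2\varphi-\mu kN[B].\end{aligned}\tag{4.2}$$
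This equation is degenerate parabolic for all values of $\partial W$.

For small $\partial W$, the positive powers of $\mu$ in the coefficients cancel. Indeed,
$$k\mu D\varphi=\mu P-\mathbf e,\qquad A_PP=\frac{\mu^{-2}P}{\mu^{-2}+|P|^2}.$$
So the second order coefficients are smooth functions of $(\mu^{-1},\partial W,D\varphi,D\vartheta)$, up to $\mu^{-1}=0$.

The matrix $A_P-A_{D\varphi}$ vanishes when $\mu^{-1}=0$, and also when $\partial W=0$. Hence $\mu(A_P-A_{D\varphi})$ is smooth in the same variables and vanishes at $\partial W=0$. Its trace vanishes at $\mu^{-1}=0$, while $D^2\varphi\to I/m$.

Consequently (4.2) has the form
$$W_\tau=\mathsf A(X,\tau,\partial W):\partial^2W+\mathsf b(X,\tau,\partial W)\cdot\partial W+F(X,\tau),\qquad X=(\sigma,\vartheta),$$
where $F=-\mu N[B]$. Locally, and for small $\partial W$, the coefficients are uniformly bounded in $C^1$ and $\mathsf A$ is uniformly elliptic. At $\partial W=0$ they converge to the coefficients of (4.1). By (3.2), locally
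$$\|F\|_{C^1}\le C\varepsilon/\mu=o(\eta).$$

*Step 2: compactness.* Add a variable $X_0\in(-1,1)$ and put $\tilde W=W+\eta X_0$. Then
$$\tilde W_\tau=\tilde W_{00}+\mathsf A:\partial^2\tilde W+\mathsf b\cdot\partial\tilde W+(F/\eta)\tilde W_0 .$$
Zero solves this equation, and $|\tilde W|\le2\eta\to0$. By (T3), $\partial W\to0$ locally uniformly.

Thus $W/\eta$ solves linear, locally uniformly parabolic equations whose coefficients converge to those of (4.1) and whose inhomogeneous terms tend to zero. By the Krylov–Safonov estimate and stability of viscosity solutions, a subsequence converges locally uniformly to a solution $v$ of (4.1) with $|v|\le1$.

*Step 3: the new model.* Take $d_0,d_1,b$ from Lemma 2 and set
$$a'=a+d_1\eta,\qquad T'=T-d_0\eta\mu,\qquad\xi'=\xi-m\eta b.$$
On $\Omega_\mu(B)\cup\Omega_\mu(B')$, all models on the segment joining these parameters have $Z\le4\mu^2$. By (2.2) they satisfy
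$$\partial_aB=s/a+O(\log\mu),\qquad\partial_TB=-a,\qquad\partial_\xi B=-f_a'D_xZ=O(\mu).$$
Integrating along the segment gives $|B'-B|\le C\eta\mu$ on that set. It also gives
$$\frac{B'-B}{\eta\mu}\to d_0+d_1\sigma+\sqrt{2m|\tau|}\;b\cdot\vartheta$$
locally uniformly for $\tau<0$.

*Step 4: through the tip.* Fix $\theta\in(0,\frac18)$ and let
$$\mathcal D=\{|s'|\le\mu/4,\ t\ge T'-\theta^2\mu^2\}.$$
Eventually $\mathcal D\subset\Omega_\mu(B)\cap\{|s|\le\mu/2\}$, and
$$|u-B'|\le C_1\eta\mu\,(\theta^2+s'^2/\mu^2)\quad\text{on }\partial\mathcal D,$$
with $C_1=C_1(n)\ge1$ independent of $\theta$. On the bottom of $\mathcal D$, where $\tau\to-\theta^2$, this follows from Lemma 2 and Steps 2 and 3. Where $|s'|=\mu/4$, it follows from $|u-B'|\le C\eta\mu$.

Lemma 1 now gives, on $\Omega_{\theta\mu}(B')$,
$$|u-B'|\le6C_1\theta^2\eta\mu+C(\eta+\varepsilon)\log\mu=(6C_1\theta^2+o(1))\,\eta\mu .$$
Choose $\theta=1/(14C_1)$. ∎

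## 5. Proof of Theorem A

The scaling $u\mapsto\ell^{-1}u(\ell x,\ell^2t)$ preserves (H) and replaces $q$ by $\ell q$. Since $T_{\ell q}=T_q/\ell$, we may assume $T_q=1$.

**Lemma 4.** *Let $q_j$ be smooth, positive and homogeneous of degree two, with $q_j\to q$ in $C^1(S^{n-1})$. For large $j$, the function $q_j$ is admissible, and its extinction point and time satisfy $(p_j,T_{q_j})\to(p,1)$.*

*Normalize so that $T_{q_j}=1$. Then there are profiles $Z=Z_j$ with axis $\sqrt t\,p_j$, with $Z(\cdot,0)=q_j$ and $Z(\ell x,\ell^2t)=\ell^2Z(x,t)$, such that:*

*(a) For every $\varepsilon>0$ there is $\delta\in(0,1)$ such that, for all large $j$, $Z$ is $\varepsilon$-round on $\{Z\le\delta t\}$.*

*(b) With $C$ independent of $j$, we have $C^{-1}Z\le|DZ|^2\le CZ$ and $|Z_{\nu\nu}|\le C(1+\sqrt{Z/t})$.*

*Proof. The flows.* Let $\Gamma^j_\tau$ and $\Gamma_\tau$ be the flows of $\{q_j=1\}$ and $\{q=1\}$. The initial hypersurfaces are uniformly locally Lipschitz graphs. By the local estimates of [EH], the flows exist for a uniform time, remain local graphs, and satisfy
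$$|\nabla^l\mathrm{II}|\le C_l\,\tau^{-(l+1)/2}.\tag{5.1}$$
By avoidance, these estimates and continuous dependence, $\Gamma^j_\tau\to\Gamma_\tau$ smoothly on compact subintervals of $(0,1)$. In particular $\Gamma^j$ becomes strictly convex, so it shrinks to a round point [H1, GH]. Comparison with spheres gives $(p_j,T_{q_j})\to(p,1)$. Now normalize $T_{q_j}=1$.

For $\tau$ near $1$, write $\Gamma^j_\tau$ as
$$p_j+\sqrt{2m(1-\tau)}\,\rho_j(\vartheta,\sigma)\,\vartheta,\qquad\sigma=-\log(1-\tau).$$
Define $\rho$ in the same way for $\Gamma$. We claim that $\rho_j\to1$ with all derivatives as $\min(j,\sigma)\to\infty$.

Fix a small $\epsilon$, and fix $\sigma_0$ such that $\|\rho-1\|_{C^3}<\epsilon/2$ for $\sigma\ge\sigma_0$. Suppose that for infinitely many $j$ there is a first $\sigma_j>\sigma_0$ with $\|\rho_j-1\|_{C^3}=\epsilon$. Then $\sigma_j\to\infty$.

The Gaussian area of the rescaled $\Gamma^j$ decreases to that of the sphere [H2]. At each fixed $\sigma$ it converges to the Gaussian area of the rescaled $\Gamma$. Hence its drop over $[\sigma_j-1,\sigma_j]$ tends to zero. By parabolic estimates and the monotonicity formula, a subsequential limit at $\sigma_j$ is a closed convex self-shrinker. By [H1, GH] it is the round sphere centred at the origin, a contradiction. Parabolic estimates give the higher derivatives, proving the claim.

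*The profile.* Following Smoczyk [Sm], consider $J=X\cdot\nu+2\tau H$ on $\Gamma^j_\tau$, where $X$ is the position and $\nu$ the outer normal. It satisfies $\partial_\tau J=\Delta J+|\mathrm{II}|^2J$. Hence $J\ge c>0$, uniformly in $j$.

For fixed $t$, the hypersurfaces $\ell\,\Gamma^j_{t/\ell^2}$, $\ell>\sqrt t$, move outward with normal speed $J$ as $\ell$ increases. They therefore foliate $\mathbb R^n\setminus\{\sqrt t\,p_j\}$. Define $Z=\ell^2-t$ on the leaf with parameter $\ell$, and $Z=0$ on the axis. The level sets of $Z+t$ move by mean curvature, so $Z_t+1=\Delta_1Z$.

Where $Z/t$ is small,
$$x-\sqrt t\,p_j=(\sqrt{t+Z}-\sqrt t)\,p_j+\sqrt{2mZ}\;\rho_j\big(\vartheta,\log(1+t/Z)\big)\,\vartheta .$$
This gives the required behaviour at the axis. To prove (a), scale so that $Z=1$ and $t\ge1/\delta$. For small $\delta$ and large $j$, the right side is then close to $\sqrt{2mZ}\,\vartheta$ in $C^5$, as a function of $(Z,\vartheta,t)$. The inverse function theorem gives (a).

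By (a), it suffices to prove (b) where $\tau=t/(t+Z)$ is bounded away from $1$. By scaling we may take $\ell=1$. There $Z$ and $J$ are comparable to $1$, and $V:=|DZ|=2/J$. Euler's identity $x\cdot DV+2tV_t=V$ becomes
$$JZ_{\nu\nu}=V-X^\top\cdot\nabla V-2\tau\,\partial_\tau V,$$
where $\partial_\tau$ follows the normal motion of $\Gamma^j_\tau$. By (5.1), $|\nabla J|\le C\tau^{-1/2}$ and $\tau|\partial_\tau J|\le C$. Hence $|Z_{\nu\nu}|\le C\tau^{-1/2}$, which proves (b). ∎

Now let $t_j\to\infty$ be arbitrary and put $h=h(t_j)$. We mostly suppress the index $j$.

**Step 1: fitting a model to the initial data.** Let $\tilde w$ be a mollification of $u_0-q$ at scale one. By (H),
$$|u_0-q-\tilde w|+|D\tilde w|=o(|x|).$$
For large $h$, the set $\Sigma=\{q+\tilde w=h\}$ is a smooth radial graph $r=r_h(\vartheta)$, and $h^{-1/2}\Sigma\to\{q=1\}$ in $C^1$.

By Lemma 4 there is an admissible $q_j$ with $T_{q_j}=1$ that is constant on $\Sigma$. Call this constant $T$. Then $T/h\to1$ and $q_j\to q$ in $C^1(S^{n-1})$.

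The function $(q+\tilde w-h)-(q_j-T)$ vanishes on $\Sigma$. Its radial derivative is bounded by $o(1)(r+\sqrt T)$ on all of $\mathbb R^n$, where $o(1)$ now refers to $j\to\infty$. Moreover, $|q_j-T|$ is comparable to $|r-r_h|(r+\sqrt T)$. Integrating along rays and adding the mollification error gives
$$|(u_0-h)-(q_j-T)|\le o(1)\big(\sqrt T+|q_j-T|\big).$$
Let $B_0$ be the model with profile $Z_j$, height $h$ and parameters $(1,0,T)$. By (2.2),
$$|u_0-B_0(\cdot,0)|\le o(1)(\sqrt T+|s|).\tag{5.2}$$

If $u_0-U=o(|x|)$, we instead take $Z=|x|^2/2m$ and $T=h$. Then (5.2) holds directly, and the axis is $x=0$.

**Step 2: closeness at scale $\sqrt T$.** We claim that
$$|u-B_0|\le o(1)(\sqrt T+|s|)\quad\text{on }\mathbb R^n\times[0,2T].\tag{5.3}$$
Fix a small $\varepsilon>0$ and take $\delta$ from Lemma 4(a). With $t_0=0$ in $\Psi$, let
$$g=2\varepsilon\sqrt{T+s^2}+4\varepsilon t/\sqrt T+K\varepsilon\Psi+Mt^{1/4}.$$
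On $\{Z\le\delta t\}$, the computation of Lemma 1 gives $\pm N[B_0\pm g]>0$ for $K=K(n)$ and any $M>0$.

On $\{Z>\delta t\}$, Lemma 4(b) and (3.1) give
$$|N[B_0]|+|\gamma|\le C\,\frac{1+\sqrt{Z/t}}{1+Z}\le C_\delta\,t^{-3/4}.$$
There we apply (3.5) and (3.6) with $\gamma$ replaced by $0$. The remaining terms $kN[B_0]$ and $\gamma g_z$ are absorbed by the time derivative of $Mt^{1/4}$, for a large $M$ independent of $j$.

For large $j$, (5.2), (2.1) and the homogeneity of $Z$ show that $|u-B_0|<g$ at $t=0$, and also near spatial infinity for $t\le2T$. There can be no first contact, so $|u-B_0|\le g$. As $\varepsilon$ was arbitrary, (5.3) follows.

**Step 3: iteration.** Again fix a small $\varepsilon>0$ and take $\delta$ from Lemma 4(a). Put
$$\mu_i=\theta^i\sqrt{\delta T/10},\qquad\eta_i=\varepsilon\big(2^{-i}+\mu_i^{-1/2}\big).$$
Let $I$ be the last index with $\mu_I\ge\varepsilon^{-1/2}$. Then $\eta_{i+1}\ge\eta_i/2$ and $\sum_{i\le I}\eta_i\le C\varepsilon$.

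For large $j$, (5.3) gives $|u-B_0|\le\eta_0\mu_0$ on $\Omega_{\mu_0}(B_0)$. Repeated application of Lemma 3 gives models $B_0,\dots,B_I$ with
$$|u-B_i|\le\eta_i\mu_i\ \text{ on }\Omega_{\mu_i}(B_i),\qquad|a_i-1|+|\xi_i|\le C\varepsilon,\qquad|T_i-T_l|\le C\varepsilon\mu_i\quad(l\ge i).$$
These parameter bounds keep the hypotheses of Lemma 3 valid at every step. In particular, roundness is needed only within $\{Z\le\delta t\}$. At the last step,
$$|u-B_I|\le C\sqrt\varepsilon\quad\text{on }\Omega_{\mu_I}(B_I).\tag{5.4}$$

**Step 4: locating the minimum.** Every point with $|u-h|\le1$ and $|t-T_I|\le1$ lies in all the sets $\Omega_{\mu_i}(B_i)$. For $i=0$ this follows from (5.3). If it holds for $i$, then at this point
$$|B_{i+1}-h|\le1+(1+C_*)\eta_i\mu_i\le\mu_{i+1}.$$
The condition on $t$ follows from $|T_{i+1}-T_I|\le C\varepsilon\mu_{i+1}$.

Let $|t-T_I|\le\frac12$. By (5.4), wherever $|u-h|\le1$ we have
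$$u\ge h+a_I(t-T_I)-C\sqrt\varepsilon>h-1.$$
Since $u(\cdot,t)$ is continuous and tends to infinity, this lower bound holds everywhere. Evaluating (5.4) at the tip of $B_I$ gives the matching upper bound for the minimum. Thus
$$h(t)=h+a_I(t-T_I)+O(\sqrt\varepsilon).$$
As $h(\cdot)$ is monotone and $h(t_j)=h$, we get $t_j=T_I+O(\sqrt\varepsilon)$.

Hence (5.4) applies at $(x(t_j),t_j)$ and gives $z\le C\sqrt\varepsilon$ there. Therefore
$$|x(t_j)-x_*(t_j)|\le C\varepsilon^{1/4}.$$
By roundness and (5.4), on each fixed compact set of $(x,\tau)$, for small $\varepsilon$ and large $j$,
$$u(x(t_j)+x,\,t_j+\tau)-h=U(x)+\tau+O(\varepsilon^{1/4}).$$
Since $\varepsilon$ and $(t_j)$ were arbitrary, (T1) gives (1.1). Finally, $x_*(t_j)=\sqrt{t_j}\,p_j$ with $p_j\to p$, and $x_*=0$ when $u_0-U=o(|x|)$. This proves the assertions about $x(t)$. ∎

## 6. Proof of Theorem B and Corollary C

The function $w_0$ is a uniform limit of Lipschitz functions. Both the flow, by (T2), and $\mathcal P$ are nonexpansive in the supremum norm. So we may assume that $w_0$ is Lipschitz. Constants may depend on its Lipschitz constant.

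We prove the estimate uniformly on $\{|x|^2/2m+t=T\}$ as $T\to\infty$. In this section put
$$\lambda=\sqrt T,\qquad R=\sqrt{2mT},\qquad\tau=T-t,\qquad s=\frac{r^2}{2m}-\tau,\qquad\tau_1=\lambda^{1+1/n}.$$
The symbol $\nabla$ denotes differentiation on the unit sphere.

**Step 1: a linear solution.** Let $\hat s$ be the truncation of $s$ to $[-T,T]$. For $\xi\in\mathbb R^n$, let $\psi_0(s,\vartheta)$ be the value of $w_0(x)+\xi\cdot x/m$ at $x=(R+m\hat s/R)\vartheta$. Define
$$\psi=e^{t\partial_s^2}e^{\beta\Delta_S}\psi_0,\qquad\beta=\frac1{2m}\log\frac T\tau .$$
Then $\psi_t=\psi_{ss}+\Delta_S\psi/(2m\tau)$. Since $e^{-m\beta}=r/R$ on $\{s=0\}$ and the truncation affects only a Gaussian tail,
$$\psi=\mathcal Pw_0+\xi\cdot x/m+o(1)\quad\text{on }\{s=0\}.\tag{6.1}$$

Choose $\xi=\xi(T)$ so that $(e^{T\partial_s^2}\psi_0)(0,\cdot)$ has no spherical harmonic of degree one. The contribution of $\xi$ to this function is $R\,\xi\cdot\vartheta/m$. Since $w_0=o(|x|)$, it follows that $\xi\to0$.

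Put $w(x,t)=u(x+\xi,t)-U(x)-t$. Uniformly in $x$,
$$w(x,0)=w_0(x)+\xi\cdot x/m+O(|\xi|).$$
In particular $|w(x,0)|\le o(1)(\lambda+r^2/\lambda)$. Since $U''$ is comparable to $1$, the derivative $\partial_aU_a$ is comparable to $r^2$ for $a$ near $1$. Comparison with bowls of speed $1\pm o(1/\lambda)$ therefore gives $w=o(\lambda)$ for $r^2\le8mT$ and $t\le2T$.

We may thus choose $\eta=\eta(T)\to0$, with $\eta\ge1/\log\lambda$, such that $|\psi|\le\eta\lambda$ everywhere, $|w|\le\eta\lambda$ on that region, and
$$|w-\psi|\le\eta\quad\text{for }t=0,\ |s|\le2\lambda\log\lambda.$$

We have $|\partial_s\psi_0|\le C/\lambda$ and $|\nabla\psi_0|\le C\lambda$. Let $\omega(t)=\min(1,\eta\lambda/\sqrt t)$. The standard smoothing estimates for the two heat semigroups give
$$|\psi_s|\le\frac C\lambda,\qquad|\psi_{ss}|+\frac{|\nabla\psi_s|}{\sqrt\tau}\le\frac C{\lambda\sqrt t}\qquad(0<t<T),\tag{6.2}$$
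$$|\nabla\psi|\le C\lambda\omega,\qquad|\nabla^2\psi|\le\frac{C\lambda^2\omega}{\sqrt t}\qquad(0<t\le T/2).\tag{6.3}$$

Let $\bar\psi$ be the spherical mean of $\psi$, and put $c_T=\bar\psi|_{s=0,\,t=T}$. For $T/2\le t<T$ we have
$$\begin{aligned}|\bar\psi-c_T|&\le C(|s|+\sqrt\tau)/\lambda,\\|\psi-\bar\psi|+|\nabla\psi|+|\nabla^2\psi|&\le C\eta\lambda(\tau/T)^{n/m}+C(|s|+\sqrt\tau)\sqrt\tau/T.\end{aligned}\tag{6.4}$$
Indeed, the harmonics of degree at least two decay like $e^{-2n\beta}=(\tau/T)^{n/m}$. The coefficients of degree zero and one of $e^{t\partial_s^2}\psi_0$ solve the heat equation and are $C/\lambda$-Lipschitz in $s$. The degree-one coefficients vanish at $(s,t)=(0,T)$, and in $\psi$ they are multiplied by $\sqrt{\tau/T}$.

**Step 2: the error in the equation.** Let $v=U+t+\phi(s,\vartheta,t)$. Put $k=f'+\phi_s$ and $\mathbf e=\nabla\phi/r$, where $f'$ and $f''$ are evaluated at $r^2/2m$. In a polar orthonormal frame, $Dv=(rk/m,\mathbf e)$. The radial, mixed and tangential blocks of $D^2v$ are
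$$\frac km+\frac{r^2}{m^2}(f''+\phi_{ss}),\qquad\frac{\nabla\phi_s}m-\frac{\mathbf e}r,\qquad\frac{\nabla^2\phi}{r^2}+\frac kmI.$$
Substitute these and subtract $N[U+t]=0$. For $r\ge1$, $|\phi_s|\le\frac14$ and $|\mathbf e|\le C$, we obtain
$$\begin{aligned}\Big|N[v]-\Big(\phi_t-\phi_{ss}-\frac{\Delta_S\phi}{r^2}\Big)\Big|\le C\Big(&(|\phi_s|+|\mathbf e|^2+r^{-2})|\phi_{ss}|+\frac{|\mathbf e||\nabla\phi_s|}r\\&+\frac{|\phi_s|+|\mathbf e|^2}{r^2}+\frac{|\nabla^2\phi|}{r^4}\Big),\end{aligned}\tag{6.5}$$
where $\phi_t$ is taken at fixed $s$.

**Step 3: comparison up to time $T-\tau_1$.** Work on
$$\{|s|\le2\lambda\log\lambda,\ 0\le t\le T-\tau_1\}.$$
There $r^2=2m(\tau+s)$ is comparable to $\tau$, and
$$|r^{-2}-(2m\tau)^{-1}|+r^{-4}\le C\lambda\tau^{-2}\cosh(s/\lambda).$$
Take $\phi=\psi\pm g$ with $g=\delta(t)\cosh(s/\lambda)$, where $\delta(t)>0$ will be chosen below. By (6.3) and (6.4), $|\mathbf e|\le C\omega\sqrt{\tau/T}$.

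At a contact point of $w$ with $\phi$ we have $g\le2\eta\lambda$. Hence $|g_s|\le g/\lambda\le2\eta$ there, and $g_{ss}=g/T$. By (6.2), the terms on the right of (6.5), other than the last, are bounded at such a point by
$$C\Big(\frac\omega{\lambda\sqrt t}+\frac1{\lambda\tau}+\frac gT\Big).$$
The last term, and the error from replacing $r^2$ by $2m\tau$, are bounded by $C\lambda\tau^{-2}|\nabla^2\psi|\cosh(s/\lambda)$. Using (6.3) and (6.4), we conclude that at a contact point
$$\pm N[U+t+\psi\pm g]\ge\cosh(s/\lambda)\,\big(\delta'-C\delta/T-C\chi\big),$$
where
$$\chi(t)=\frac\omega{\lambda\sqrt t}+\frac1{\lambda\tau}+\frac\eta T\Big(\frac\tau T\Big)^{\frac1m-1}+\frac{\log\lambda}{\tau^{3/2}}.$$
We have
$$\int_0^{T-\tau_1}\chi\,dt\le C\Big(\sqrt\eta+\frac{\log\lambda}{\sqrt{\tau_1}}\Big)\to0.$$

Let $\delta$ solve $\delta'=C\delta/T+2C\chi$ with $\delta(0)=2\eta$. Then $\sup\delta\to0$. Initially $|w-\psi|<g$. On the lateral boundary, $g\ge\eta\lambda^2>|w-\psi|$. The strict differential inequality excludes a first interior contact. Therefore
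$$w-\psi=o(1)\quad\text{for }|s|\le3\lambda,\ 0\le t\le T-\tau_1.\tag{6.6}$$

**Step 4: the tip.** We apply Lemma 1 twice to $u(\cdot+\xi,\cdot)$, with the exact model $U+t+c_T$, with $\varepsilon=0$, and with $t_0=T-\tau_1$. The model's variable is $s'=U+t-T$, which equals $s+O(\log\lambda)$ in the regions used.

Since $\lambda(\tau_1/T)^{n/m}=1$, (6.4) and (6.6) give
$$|w-c_T|\le o(1)+C|s'|/\lambda\quad\text{for }t=t_0,\ |s'|\le2\lambda.\tag{6.7}$$

First take $S=2\lambda$ and $G=C+2\eta\lambda\,\zeta(s'/\lambda)$. Here $\zeta\ge0$ is smooth, vanishes on $[-1,1]$, and satisfies $\zeta(\pm2)=1$. Since $t-t_0\le2\tau_1$, Lemma 1 gives
$$|w-c_T|\le\Lambda:=C\eta\lambda^{1/n}\quad\text{for }|s'|\le\lambda,\ t\ge t_0.$$

Because $\Lambda\to\infty$, the right side of (6.7) is at most $o(1)+\Lambda s'^2/\lambda^2$. Use this function as $G$, with $S=\lambda$. We have $\Lambda\tau_1/\lambda^2=C\eta\lambda^{2/n-1}\to0$ and $\Lambda\lambda^{-1}\log\lambda\to0$. So Lemma 1 gives
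$$w-c_T=o(1)\quad\text{for }|s'|\le\sqrt{\tau_1},\ t\ge t_0.\tag{6.8}$$

**Step 5: conclusion.** Let $(x,t)$ satisfy $s=0$. At $(x-\xi,t)$ we have $|s|\le C|\xi|(1+\sqrt\tau)$. We claim that
$$w(x-\xi,t)=\psi(x,t)+o(1).$$
If $\tau\ge\tau_1$, this follows from (6.6), since the Euclidean gradient of $\psi$ is bounded in that region. If $\tau\le\tau_1$, both sides equal $c_T+o(1)$, by (6.8) and (6.4).

Finally, $U(x-\xi)=U(x)-\xi\cdot x/m+o(1)$. Together with (6.1), this gives
$$u(x,t)=U(x-\xi)+t+w(x-\xi,t)=U(x)+t+\mathcal Pw_0(x,t)+o(1).$$
This proves Theorem B. ∎

**Proof of Corollary C.** By Theorem A, $u(\cdot,t)-u(0,t)\to U$ locally smoothly. By Theorem B,
$$u(0,t)-t=(\mathcal G*\bar w)(\sqrt{2mt})+o(1),$$
where $\mathcal G$ is the centred Gaussian density of variance $m$. So $\bar w\to c$ implies the stated convergence.

Conversely, suppose $\mathcal G*\bar w\to c$. We use Wiener's Tauberian argument. Since $\bar w$ is uniformly continuous, $\mathcal G*\bar w-\bar w$ is bounded, and hence so is $\bar w$. For $r_j\to\infty$, a subsequence of $\bar w(r_j+\cdot)$ converges locally uniformly to a bounded function $v$ with $\mathcal G*(v-c)=0$. The Fourier transform of $\mathcal G$ has no zeros, so $v\equiv c$. Thus $\bar w\to c$. ∎

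## 7. Proof of Proposition D

For large $T$, use the exact model $B=U+t$, with $z=U$ and $s=U+t-T$. Put $R=\sqrt{2mT}$ and
$$\psi=\delta R\,e^{-mt/(2T)}\sin(R+ms/R).$$
At $t=0$ we have $r=R+ms/R+o(1)$ wherever $s/\sqrt T$ is bounded. We also have $|u_0-U|+|\psi|\le C(\sqrt T+|s|/\sqrt T)$ everywhere. Hence
$$|u_0-U-\psi(\cdot,0)|\le o(1)(\sqrt T+|s|).$$

At fixed $s$, $\psi_t=\psi_{ss}$. So in (3.3),
$$\mathcal L\psi=(1-\alpha)\psi_{ss}+\gamma\psi_s .$$
Since $|1-\alpha|\le C(|k-1|+(1+z)^{-1})$, this gives
$$|\mathcal L\psi|\le\frac{C\delta|k-1|}{\sqrt T}+\frac{C\delta}{1+z}.$$

Let
$$g=2\delta^2\sqrt{T+s^2}+K\delta\Psi+K'\delta^2t/\sqrt T,$$
with $t_0=0$, choosing first $K$ and then $K'$ large in terms of $n$. For $B+\psi\pm g$ we have $k-1=O(\delta)$. By (3.3)–(3.6), these functions are strict super- and subsolutions when $\delta$ is small. As in Step 2 of Section 5, they enclose $u$ for large $T$.

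Both barriers are increasing in $z$. Evaluating them at $z=0$, $t=T$ therefore gives
$$\big|h(T)-T-\delta e^{-m/2}R\sin R\big|\le C\delta^2R+C\log T.\tag{7.1}$$

Suppose (1.1) holds for some $a$. Taking $x=0$ and $\tau=\pm1$ gives $h(t\pm1)\le h(t)\pm a+o(1)$. Hence $h(t+1)-h(t)\to a$, and (7.1) forces $a=1$.

Let $T_j^\pm$ correspond to $R=2\pi j\pm\pi/2$. Then $T_j^+-T_j^-=O(j)$. As $h$ is monotone, it follows that
$$h(T_j^+)-h(T_j^-)-(T_j^+-T_j^-)=o(j).$$
For small $\delta$, however, (7.1) bounds the left side below by $c\,\delta j$ with $c>0$. This is a contradiction. ∎

## References

[AW] S. Altschuler, L. Wu, *Translating surfaces of the non-parametric mean curvature flow with prescribed contact angle*, Calc. Var. PDE 2 (1994).

[BBBL] G. Barles, S. Biton, M. Bourgoing, O. Ley, *Uniqueness results for quasilinear parabolic equations through viscosity solutions' methods*, Calc. Var. PDE 18 (2003).

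[BC] S. Brendle, K. Choi, *Uniqueness of convex ancient solutions to mean curvature flow in $\mathbb R^3$*, Invent. Math. 217 (2019).

[BL] R. Bamler, Y. Lai, *Classification of ancient cylindrical mean curvature flows and the Mean Convex Neighborhood Conjecture*, arXiv:2512.24524.

[Cl] J. Clutterbuck, *Parabolic equations with continuous initial data*, Ph.D. thesis, Australian National University, 2004.

[CM] T. Colding, W. Minicozzi, *Sharp estimates for mean curvature flow of graphs*, J. Reine Angew. Math. 574 (2004).

[CSS] J. Clutterbuck, O. Schnürer, F. Schulze, *Stability of translating solutions to mean curvature flow*, Calc. Var. PDE 29 (2007); arXiv:math/0509372.

[EH] K. Ecker, G. Huisken, *Interior estimates for hypersurfaces moving by mean curvature*, Invent. Math. 105 (1991).

[GH] M. Gage, R. Hamilton, *The heat equation shrinking convex plane curves*, J. Differential Geom. 23 (1986).

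[Gr] M. Grayson, *The heat equation shrinks embedded plane curves to round points*, J. Differential Geom. 26 (1987).

[H1] G. Huisken, *Flow by mean curvature of convex surfaces into spheres*, J. Differential Geom. 20 (1984).

[H2] G. Huisken, *Asymptotic behavior for singularities of the mean curvature flow*, J. Differential Geom. 31 (1990).

[IWZ] J. Isenberg, H. Wu, Z. Zhang, *On the precise asymptotics of Type-IIb solutions to mean curvature flow*, arXiv:2001.02123.

[NT] M. Nara, M. Taniguchi, *The condition on the stability of stationary lines in a curvature flow in the whole plane*, J. Differential Equations 237 (2007).

[P] J. Park, *Dynamical stability of various convex graphical translators*, arXiv:2601.22368.

[Sa] O. Savin, *Small perturbation solutions for elliptic equations*, Comm. PDE 32 (2007).

[Sm] K. Smoczyk, *Starshaped hypersurfaces and the mean curvature flow*, Manuscripta Math. 95 (1998).

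[XW] X.-J. Wang, *Convex solutions to the mean curvature flow*, Ann. of Math. 173 (2011).

[YW] Y. Wang, *Small perturbation solutions for parabolic equations*, Indiana Univ. Math. J. 62 (2013); arXiv:1111.5888.
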